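\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bX}{\bm{X}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bI}{\bm{I}}
\newcommand{\ns}{\lfloor ns\rfloor}

\title{\bf A short proof of the limit theorem for the sequential marked empirical process of kernel residuals}
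\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohr and Neumeyer (2019) test for a change in a nonparametric time series regression function by means of a sequential marked empirical process of residuals. Their main theorem consists of a uniform expansion of this process and a functional central limit theorem for the leading term. We give a short proof of both parts, based on one maximal inequality for boxes and on Fourier inversion of the kernel. It uses no entropy bounds for smooth functions, no derivatives of the regression estimator and no general empirical central limit theorem. Under the original assumptions the expansion contains an explicit deterministic term that is missing from the original statement. This term is negligible for univariate covariates, and in every dimension once one bandwidth condition is strengthened by a logarithmic factor. A bivariate example shows that it cannot always be dropped.
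\end{abstract}

\section{Introduction}

Suppose that $n$ consecutive values $(Y_t,\bX_t)$ of a strongly mixing time series in $\R\times\R^d$ are available, and that the conditional mean of $Y_t$, given $\bX_t$ and the past, is an unknown function $m_t(\bX_t)$. One wishes to decide whether
\[
H_0:\ m_1=\dots=m_n=m
\]
holds for some function $m$.

CUSUM tests for $H_0$ based on kernel residuals were studied by \citet{Hidalgo}, \citet{Honda} and \citet{SuXiao}. To make the test consistent, \citet{MN} added a second index, as in the marked empirical processes of \citet{Stute} and \citet{KoulStute}. The null distribution comes from their Theorem 3.1. Part (i) of that theorem expands the residual process in terms of a process $T_n$ built from the true innovations, and part (ii) gives the Gaussian limit of $T_n$.

The only proof known to us is the original one, see also \citet{MohrThesis}. It places the estimation error in a H\"older ball, using uniform rates for the estimator and its derivatives in the manner of \citet{Hansen}. Three remainder terms are then treated by separate bracketing arguments with an exponential inequality of \citet{Liebscher}. The equicontinuity theory of \citet{Mohr} for general function classes, since extended by \citet{ScholzeSteland}, is invoked twice.

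We replace all of this by one inequality for sequential sums over boxes, in which the summands carry a fixed weight. The inequality gives the tightness of $T_n$, and it shows that neither trimming nor smoothing affects $T_n$ asymptotically. It also controls the estimation error. Indeed, the original bandwidth conditions imply $nh_n^{3d+2}\to\infty$, and for such bandwidths it is enough to write the kernel as a Fourier integral and to treat each frequency separately. The only result on mixing sequences that we import, apart from the covariance inequality, is a Rosenthal inequality for real partial sums.

Part (ii) is proved exactly as stated by \citet{MN}. Part (i) cannot be, because as printed it is false in a borderline range of bandwidths. Without adding any assumption, we prove their expansion with one further, deterministic term $\beta_n$. The printed statement is therefore true if and only if $\beta_n\to0$ uniformly. We show that this is automatic for $d=1$, give simple sufficient conditions for all $d$, and give a counterexample with $d=2$.

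The individual devices are known. Fourier inversion was used for the uniform consistency of kernel estimators by \citet{Parzen} and \citet{Bierens}, and to factorize V-statistics of mixing data by \citet{SHW}. Our chaining argument is a special case of the moment method of \citet{AndrewsPollard} and \citet{Mohr}. The treatment of the time index follows Section 2.12 of \citet{vdVW}, and viewing a smoothed empirical process as an average of shifts is familiar from \citet{vdV}. Our contribution is to reduce the whole theorem to these devices, and to identify $\beta_n$.

Section \ref{sec:model} fixes the model and the assumptions. Section \ref{sec:results} derives the theorem from four lemmata, section \ref{sec:bias} contains the counterexample, and section \ref{sec:concl} concludes. The remaining proofs are in the appendix.

\section{The model and test statistic}\label{sec:model}

We work under $H_0$ throughout, so that $Y_t=m(\bX_t)+U_t$ for $t\in\Z$. The covariate $\bX_t$ has a Lebesgue density $f$ and may contain lagged responses. Inequalities and minima of vectors are taken componentwise, $1_B$ is the indicator of a set $B$, and $1_{\bz}(\bx)=I\{\bx\le\bz\}$. For a kernel $K$ and a bandwidth $h=h_n$ put $K_h=h^{-d}K(\cdot/h)$ and
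\[
\hat f_n(\bx)=\frac1n\sum_{j=1}^nK_h(\bx-\bX_j),\qquad
\hat m_n(\bx)=\frac{1}{n\hat f_n(\bx)}\sum_{j=1}^nK_h(\bx-\bX_j)Y_j,
\]
with any convention where $\hat f_n$ vanishes. The test statistics are functionals of
\[
\hat T_n(s,\bz)=\frac1{\sqrt n}\sum_{i=1}^{\ns}\big(Y_i-\hat m_n(\bX_i)\big)\,\omega_n(\bX_i)\,1_{\bz}(\bX_i),\qquad s\in[0,1],\ \bz\in\R^d,
\]
where $\omega_n=1_{\bJ_n}$ with $\bJ_n$ as in \textbf{(J)} below. The following are the assumptions of \citet{MN}, with their labels.

\begin{enumerate}
\item[\textbf{(G)}] The sequence $(Y_t,\bX_t)_{t\in\Z}$ is strictly stationary, and its strong mixing coefficients $\alpha(t)$ decay geometrically.

\item[\textbf{(U)}] With $\cF^t=\sigma(U_{j-1},\bX_j:j\le t)$ we have $E[U_t|\cF^t]=0$ and $E[U_t^2|\bX_t]=\sigma^2(\bX_t)$. There are $\gamma>0$, an even $Q>(d+1)(2+\gamma)$ and a function $c$ such that $E[|U_t|^{Q(2+\gamma)/2}|\bX_t]\le c(\bX_t)^Q$ and $\int\max\{\sigma^2,c^2,\dots,c^Q\}f<\infty$.

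\item[\textbf{(M)}] The density $f$ is bounded. For some $b>2$, $E|Y_1|^b$ is finite and $E[|Y_1|^b|\bX_1=\bx]f(\bx)$ is bounded. For all large $j$, $(\bX_1,\bX_j)$ has a density $f_{1j}$, and the function $E[|Y_1Y_j|\,|\bX_1=\bx,\bX_j=\bx']f_{1j}(\bx,\bx')$ is bounded.

\item[\textbf{(J)}] $\bJ_n=[-c_n,c_n]^d$, where $0<c_n\to\infty$ and $c_n^d=O(\log n)$.

\item[\textbf{(F1)}] $\delta_n=1/\inf_{\bJ_n}f$ is finite. For some $r,l\in\N$ and $\bI_n=[-c_n-Ch,c_n+Ch]^d$, the numbers
\[
p_n=\max_{1\le|\bk|\le l+1+r}\ \sup_{\bI_n}|D^{\bk}f|,\qquad
q_n=\max_{0\le|\bk|\le l+1+r}\ \sup_{\bI_n}|D^{\bk}m|
\]
are finite, and $q_n>0$. Here $D^{\bk}$ is the partial derivative with multi-index $\bk$.

\item[\textbf{(F2)}] The second derivatives of $m$ are $O(q_n)$ uniformly on $[-c_n-2Ch,c_n+2Ch]^d$.

\item[\textbf{(K)}] $K$ has support $[-C,C]^d$, is even in each variable and has integral one. We have $r\ge2$ and $\int K(\bu)\bu^{\bk}d\bu=0$ for $1\le|\bk|\le r-1$. The derivatives $D^{\bk}K$, $0\le|\bk|\le l+1$, exist and are Lipschitz continuous.

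\item[\textbf{(B1)}] With $\tau_n=\big(\log n/(nh^{d+2(l+1)})\big)^{1/2}+h^rp_n$ and some $\eta\in(0,1)$,
\[
\tau_np_n^{l+1}\delta_n^{l+2}=O(1),\qquad \tau_np_n^{l+\eta}q_n\delta_n^{l+1+\eta}\to0 .
\]

\item[\textbf{(B2)}] Each of the following four sequences tends to zero:
\[
\frac{(\log n)^{3+d/(l+\eta)}q_n^2\delta_n^2}{\sqrt{n^{1-d/(l+\eta)}h^d}},\qquad
\frac{\log h}{\sqrt{nh^d}},\qquad \sqrt n\,h^rp_nq_n,\qquad(\log n)^3hq_n^2 .
\]
\end{enumerate}

The sign $\lesssim$ denotes inequality up to a constant that depends only on $d$, $r$, the kernel, the law of the process and fixed exponents.

\begin{Remark}\label{rem}\rm
By \textbf{(U)}, $Q\ge2d+4$ and hence $E|U_1|^{2d+4}<\infty$. The bandwidth conditions will be used only through the following consequences. For all large $n$,
\begin{equation}\label{basic}
\delta_n\ge1,\qquad p_n\gtrsim1,\qquad q_n\gtrsim1,\qquad h\le n^{-1/(2r)},\qquad l\ge d,
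\end{equation}
and moreover
\begin{equation}\label{rates}
\sqrt n\,h^rp_nq_n\to0,\qquad hq_n\to0,\qquad \frac{q_n\delta_n^2}{\sqrt{nh^{3d+2}}}\to0 .
\end{equation}
Indeed, $\delta_n\ge(2c_n)^d$ because $\int f=1$. The lower bounds for $p_n$ and $q_n$ hold because $\bJ_n$ exhausts $\R^d$, $f$ is not constant and $m\not\equiv0$. The third condition of \textbf{(B2)} now gives the bound on $h$. The first one then forces $l+\eta>d$, that is, $l\ge d$. The first two limits in \eqref{rates} come from the last two conditions of \textbf{(B2)}. The third comes from the second condition of \textbf{(B1)}, since $d+2(l+1)\ge3d+2$.
\end{Remark}

\section{Asymptotic results}\label{sec:results}

The estimation error is $\hat m_n-m=\hat g_n/\hat f_n$, where
\[
\hat g_n(\bx)=\frac1n\sum_{j=1}^nK_h(\bx-\bX_j)\big(Y_j-m(\bx)\big).
\]
By a \emph{box} we mean a set $(\bm a,\bm b]$ with $\bm a\le\bm b$ in $[-\infty,\infty]^d$; it may be empty. For a box $B$ put
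\[
T_n(s,B)=\frac1{\sqrt n}\sum_{i=1}^{\ns}U_i1_B(\bX_i),\qquad
A_n(s,B)=\frac1{\sqrt n}\sum_{i=1}^{\ns}\frac{\hat g_n(\bX_i)}{\hat f_n(\bX_i)}1_B(\bX_i),
\]
and write $T_n(s,\bz)=T_n(s,(-\bm\infty,\bz])$. Let $B_{\bz}=(-c_n,c_n]^d\cap(-\bm\infty,\bz]$. Almost surely no $\bX_i$ lies on the boundary of $\bJ_n$, so
\[
\hat T_n(s,\bz)=T_n(s,B_{\bz})-A_n(s,B_{\bz}).
\]
By Lemma \ref{lem:lin} the second term can be linearized,
\[
A_n(s,B_{\bz})=\frac{\ns}{n}\,\sqrt n\int_{B_{\bz}}\hat g_n(\bx)\,d\bx+o_P(1),
\]
and Lemma \ref{lem:shift} gives
\[
T_n(s,B_{\bz})=T_n(s,\bz)+o_P(1),\qquad
\sqrt n\int_{B_{\bz}}\hat g_n(\bx)\,d\bx=T_n(1,\bz)+\beta_n(\bz)+o_P(1).
\]
All three relations are uniform in $s$ and $\bz$, and $\beta_n$ is the integrated smoothing bias
\begin{equation}\label{beta}
\beta_n(\bz)=\sqrt n\int_{B_{\bz}}E\hat g_n(\bx)\,d\bx,\qquad
E\hat g_n(\bx)=\int K(\bu)\big(m(\bx-h\bu)-m(\bx)\big)f(\bx-h\bu)\,d\bu .
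\end{equation}
Uniformly in $\bz$ we have $T_n(1,\bz)=O_P(1)$ by Lemma \ref{lem:max} and $\beta_n(\bz)=o(\log n)$ by Lemma \ref{lem:bias}. Thus $\ns/n$ may be replaced by $s$. Together with the cases listed in Lemma \ref{lem:bias}, this proves part (i) of the theorem below. Part (ii) is proved in section \ref{app:clt}.

\begin{Theorem}\label{main}
{\bf (i)} Under $H_0$, \textbf{(G)}, \textbf{(U)}, \textbf{(M)}, \textbf{(J)}, \textbf{(F1)}, \textbf{(K)}, \textbf{(B1)} and \textbf{(B2)},
\[
\hat T_n(s,\bz)=T_n(s,\bz)-sT_n(1,\bz)-s\beta_n(\bz)+o_P(1)
\]
uniformly in $s\in[0,1]$ and $\bz\in\R^d$. Consequently the uniform expansion
\begin{equation}\label{printed}
\hat T_n(s,\bz)=T_n(s,\bz)-sT_n(1,\bz)+o_P(1)
\end{equation}
holds if and only if $\sup_{\bz}|\beta_n(\bz)|\to0$. This is so in each of the following cases:
\begin{enumerate}
\item[(a)] $d=1$;
\item[(b)] $r$ is odd;
\item[(c)] $\int_{\bI_n}|D^{\bk}f|=O(p_n)$ for $1\le|\bk|\le r$, for instance if these derivatives are integrable;
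\item[(d)] $\sqrt n\,h^rp_nq_nc_n^{d-1}\to0$.
\end{enumerate}

{\bf (ii)} Under $H_0$, \textbf{(G)} and \textbf{(U)}, $T_n$ converges weakly in $\ell^\infty([0,1]\times\R^d)$. The limit $G$ is centered Gaussian with
\[
\Cov\big(G(s_1,\bz_1),G(s_2,\bz_2)\big)=(s_1\wedge s_2)\,\Sigma(\bz_1\wedge\bz_2),\qquad
\Sigma(\bz)=\int_{(-\bm\infty,\bz]}\sigma^2(\bx)f(\bx)\,d\bx .
\]
\end{Theorem}

The factor $c_n^{d-1}$, by which (d) exceeds the third condition of \textbf{(B2)}, is $o(\log n)$. The continuous mapping theorem now yields the null distribution.

\begin{Corollary}
Under the assumptions of Theorem \ref{main}(i), the process $\hat T_n(s,\bz)+s\beta_n(\bz)$ converges weakly in $\ell^\infty([0,1]\times\R^d)$ to a centered Gaussian process with covariance $(s_1\wedge s_2-s_1s_2)\Sigma(\bz_1\wedge\bz_2)$. In each of the cases (a)--(d), $\hat T_n$ has the same limit.
\end{Corollary}

\section{A case of non-vanishing bias}\label{sec:bias}

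\citet{MN} assert \eqref{printed} under the assumptions of section \ref{sec:model} alone. In the proof of their Lemma A.4, the pointwise bound $E\hat g_n=O(h^rp_nq_n)$ is integrated over $\bJ_n$ and the volume $(2c_n)^d$ is left out. The following example shows that no other argument can close this gap. It plays no role in the proof of Theorem \ref{main}.

\begin{Theorem}
For $d=2$ there is a model with independent observations that satisfies $H_0$ and all assumptions of section \ref{sec:model}, and in which $\sup_{\bz}|\hat T_n(1,\bz)|\to\infty$ in probability. In particular \eqref{printed} fails.
\end{Theorem}

\begin{proof}
Let $\phi$ be the standard normal density and $\lambda(t)=(1+t^2)^{1/10}$. Take i.i.d.\ pairs $(U_t,\bX_t)$, where $U_t$ is standard normal and independent of $\bX_t$, and $\bX_t$ has the density
\[
f(x_1,x_2)=\frac{\lambda(x_2)\,\phi(\lambda(x_2)x_1)}{\pi(1+x_2^2)}=\pi^{-1}\lambda(x_2)^{-9}\phi(\lambda(x_2)x_1).
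\]
Let $m(\bx)=m_0(x_1)$, where $m_0$ is smooth, compactly supported and equal to the identity on $[-1,2]$. Let $K(\bu)=K_0(u_1)K_0(u_2)$, where $K_0$ is smooth and even, has support $[-1,1]$, and has the moments $1,0,0,1$ of orders $0,2,4,6$. A bump function times a suitable even polynomial will do. Finally put $l=2$, $\eta=1/2$, $r=6$ and, for large $n$,
\[
c_n=\log\log n,\qquad h^6=(n\log c_n)^{-1/2}.
\]

Each $D^{\bk}f$ is a finite sum of terms $\lambda(x_2)^{k_1-9}\psi(\lambda(x_2)x_1)\chi(x_2)$, where $\psi$ is a Schwartz function and $\chi$ is a product of derivatives of $\log\lambda$, hence bounded. So the derivatives of $f$ up to order $l+1+r=9$ are bounded, and $p_n,q_n=O(1)$. Further $\log\delta_n=O(c_n^3)$, so $\delta_n=n^{o(1)}$. As $h=n^{-1/12+o(1)}$, both $nh^8$ and $n^{1/5}h^2$ grow polynomially, while $\sqrt nh^6\to0$. This gives \textbf{(B1)} and \textbf{(B2)}. The other assumptions are immediate.

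For $x_1\in[0,1]$ and $h\le1$, \eqref{beta} and Taylor's formula give, uniformly,
\[
E\hat g_n(\bx)=-h\int K(\bu)u_1f(\bx-h\bu)\,d\bu=\frac{h^6}{120}\,\partial_1^5f(\bx)+O(h^7).
\]
We integrate over $(0,1]\times(-c_n,c_n]$. Since $\partial_1^4f(\bx)=\pi^{-1}(1+x_2^2)^{-1/2}\phi^{(4)}(\lambda(x_2)x_1)$, we obtain
\begin{align*}
\beta_n(1,c_n)-\beta_n(0,c_n)&=\frac{\sqrt nh^6}{120\pi}\int_{-c_n}^{c_n}\frac{\phi^{(4)}(\lambda(t))-\phi^{(4)}(0)}{\sqrt{1+t^2}}\,dt+o(1)\\
&=-\frac{\phi^{(4)}(0)}{60\pi}\sqrt{\log c_n}+o(1),
\end{align*}
because $\phi^{(4)}(\lambda(t))$ is integrable. As $\phi^{(4)}(0)\ne0$, we have $\sup_{\bz}|\beta_n(\bz)|\to\infty$. By Theorem \ref{main}(i), $\hat T_n(1,\bz)=-\beta_n(\bz)+o_P(1)$ uniformly in $\bz$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The expansion and the Gaussian limit both follow from one maximal inequality with fixed weights. The proof uses \textbf{(U)} only through the martingale property and a moment of order $2d+4$, and \textbf{(M)} only through the boundedness of $f$. Assumption \textbf{(F2)} is not used.

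The correction concerns only multivariate covariates and bandwidths for which $\sqrt nh^rp_nq_n$ tends to zero at no more than a logarithmic rate. In particular, the distribution-free limits that \citet{MN} obtain for $d=1$ are not affected by it.

\appendix
\section{Proofs and derivations}

Section \ref{app:aux} states four lemmata, which are proved in section \ref{app:lem}. Only the first of them is needed for Theorem \ref{main}(ii).

\subsection{Auxiliary results}\label{app:aux}

Let $P_0$ be the law of $(Y_1,\bX_1)$. For a complex-valued function $v$ on $\R\times\R^d$ put $\|v\|_p=(\int|v|^pdP_0)^{1/p}$ and
\[
\nu_n(s,v)=\frac1{\sqrt n}\sum_{i=1}^{\ns}\Big(v(Y_i,\bX_i)-\int v\,dP_0\Big).
\]
The symbol $\|\cdot\|_p$ also denotes the $L_p$-norm of a random variable. We write $Y$ and $U$ for the functions $(y,\bx)\mapsto y$ and $(y,\bx)\mapsto y-m(\bx)$. Since $E[U_1|\bX_1]=0$, we have $T_n(s,B)=\nu_n(s,U1_B)$.

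Let $(V_i)$ be a real, centered, stationary sequence with mixing coefficients at most $\alpha(t)$, and let $H$ be the upper tail quantile function of $|V_1|$. Put $\alpha^{-1}(u)=1+\#\{t\ge1:2\alpha(t)>u\}$. The Rosenthal inequality of \citet[Theorem 6.3]{Rio} states that for $p>2$, with $C_p$ depending only on $p$,
\[
E\max_{k\le n}\Big|\sum_{i=1}^kV_i\Big|^p\le C_p\Big(\sum_{i,j=1}^n|\Cov(V_i,V_j)|\Big)^{p/2}+C_p\,n\int_0^1\alpha^{-1}(u)^{p-1}H(u)^p\,du .
\]
For $a>2$, the inequality of \citet{Davydov} gives $|\Cov(V_0,V_t)|\le12\,\alpha(t)^{1-2/a}\|V_1\|_a^2$. Under \textbf{(G)} the double sum is therefore $\lesssim n\|V_1\|_a^2$. Also $\alpha^{-1}(u)\lesssim1+\log(1/u)$, so the integral is $\lesssim\|V_1\|_{p+1}^p$ by H\"older's inequality. Hence, for fixed $a,p>2$ and all $n$ and $v$,
\begin{equation}\label{ros}
\Big\|\sup_{s}|\nu_n(s,v)|\Big\|_p\lesssim\|v\|_a+n^{1/p-1/2}\|v\|_{p+1}.
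\end{equation}

Let $F_1,\dots,F_d$ be the marginal distribution functions of $\bX_1$, which are continuous. On $[-\infty,\infty]^d$ define $\rho(\bz,\bz')=\max_j|F_j(z_j)-F_j(z_j')|$, and put
\[
w_n(v,\ep)=\sup_s\sup_{\rho(\bz,\bz')<\ep}|\nu_n(s,v1_{\bz}-v1_{\bz'})|,\qquad
S_n(v)=\sup_s\sup_{B\text{ box}}|\nu_n(s,v1_B)| .
\]
By right-continuity these suprema may be taken over countable sets. They are thus measurable, also jointly in any parameter on which $v$ depends measurably.

\begin{Lemma}\label{lem:max}
Assume \textbf{(G)}, and let $p=2d+3$ and $\theta=1/(2p)$. For all $n\ge1$, all $\ep>0$ and every non-random $v$,
\[
\|w_n(v,\ep)\|_p\lesssim\|v\|_{2d+4}\,(\ep^\theta+n^{-\theta}),\qquad\|S_n(v)\|_p\lesssim\|v\|_{2d+4}.
\]
\end{Lemma}

In the next three lemmata the assumptions of Theorem \ref{main}(i) are in force and $n$ is large.

\begin{Lemma}\label{lem:lin}
Uniformly in $s\in[0,1]$ and in boxes $B\subset\bJ_n$,
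\[
A_n(s,B)=\frac{\ns}{\sqrt n}\int_B\hat g_n(\bx)\,d\bx+o_P(1).
\]
\end{Lemma}

\begin{Lemma}\label{lem:shift}
Uniformly in $s\in[0,1]$, $\bz\in\R^d$ and $\bu\in[-C,C]^d$,
\begin{align}
T_n(s,B_{\bz}-h\bu)&=T_n(s,\bz)+o_P(1),\label{shift}\\
\sqrt n\int_{B_{\bz}}\hat g_n(\bx)\,d\bx&=T_n(1,\bz)+\beta_n(\bz)+o_P(1).\label{smooth}
\end{align}
\end{Lemma}

\begin{Lemma}\label{lem:bias}
We have $\sup_{\bz}|\beta_n(\bz)|\lesssim\sqrt n\,h^rp_nq_nc_n^{d-1}$. The left-hand side tends to zero in each of the cases (a)--(d) of Theorem \ref{main}.
\end{Lemma}

\subsection{Proof of Theorem \ref{main}(ii)}\label{app:clt}

The index set is totally bounded for the semimetric $|s-s'|+\rho(\bz,\bz')$. By Theorems 1.5.4 and 1.5.7 of \citet{vdVW}, it suffices to show asymptotic equicontinuity in probability for this semimetric and convergence of the finite-dimensional distributions.

Equicontinuity in $\bz$, uniformly in $s$, is Lemma \ref{lem:max} with $v=U$. For the time index let $\ep\in(0,1)$, and cover $\{1,\dots,n\}$ by $\lceil1/\ep\rceil$ consecutive blocks of length $k=\lceil n\ep\rceil$. If $|s-s'|<\ep$, then $T_n(s,\bz)-T_n(s',\bz)$ involves at most $k$ consecutive indices, and is a signed sum of at most three initial sums of blocks. By stationarity and Lemma \ref{lem:max}, with $p=2d+3$,
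\[
\Big\|\sup_{|s-s'|<\ep}\sup_{\bz}|T_n(s,\bz)-T_n(s',\bz)|\Big\|_p\le3\lceil1/\ep\rceil^{1/p}\sqrt{k/n}\,\|S_k(U)\|_p\lesssim\ep^{-1/p}(\ep+1/n)^{1/2}.
\]
This tends to zero as $n\to\infty$ and then $\ep\to0$.

A finite linear combination $\sum_j\lambda_jT_n(s_j,\bz_j)$ is the sum over $i\le n$ of
\[
\zeta_{ni}=n^{-1/2}U_i\sum_j\lambda_jI\{i\le ns_j\}1_{\bz_j}(\bX_i),
\]
and these are martingale differences for the filtration $(\cF^{i+1})_i$. The martingale central limit theorem \citep[Theorem 3.2]{HallHeyde} gives $\sum_i\zeta_{ni}\to N(0,\varsigma^2)$ in distribution, provided that $E\max_i\zeta_{ni}^2\to0$ and $\sum_i\zeta_{ni}^2\to\varsigma^2$ in probability. The first condition holds since $E\max_{i\le n}U_i^2\le(nEU_1^4)^{1/2}$. A stationary mixing sequence is ergodic, so by the ergodic theorem the second holds with
\[
\varsigma^2=\sum_{j,j'}\lambda_j\lambda_{j'}(s_j\wedge s_{j'})\Sigma(\bz_j\wedge\bz_{j'}).
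\]
The Cram\'er--Wold device completes the proof.\qed

\subsection{Proofs of lemmata}\label{app:lem}

\begin{proof}[Proof of Lemma \ref{lem:max}]
By linearity we may assume $v\ge0$ and $\|v\|_{p+1}=1$. For each dyadic $t\in[0,1]$ and each $j$, fix a point at which $F_j$ equals $t$, taking $-\infty$ for $t=0$ and $\infty$ for $t=1$. The points with $2^kt\in\Z$ generate a product grid $\Gamma_k$, and $\Gamma_k\subset\Gamma_{k+1}$. Let $\pi_k\bz$ be the largest point of $\Gamma_k$ that is $\le\bz$, so that $\rho(\bz,\pi_k\bz)\le2^{-k}$. Choose $N$ with $n<2^N\le2n$, and put
\[
M_k=\max\Big\{\sup_s|\nu_n(s,v1_{\bz}-v1_{\bz'})|:\ \bz,\bz'\in\Gamma_k,\ \rho(\bz,\bz')\le3\cdot2^{-k}\Big\}.
\]
The maximum is over $\lesssim2^{kd}$ pairs, and for each pair $1_{\bz}(\bX_1)\ne1_{\bz'}(\bX_1)$ has probability at most $3d\,2^{-k}$. Define $a>2$ by $1/a-1/(p+1)=1/2-1/p$. H\"older's inequality gives $\|v1_{\bz}-v1_{\bz'}\|_a\lesssim2^{-k(1/2-1/p)}$. For $k\le N$, the factor $n^{1/p-1/2}$ in \eqref{ros} obeys the same bound. Hence
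\begin{equation}\label{Mk}
\|M_k\|_p\lesssim2^{kd/p}\,2^{-k(1/2-1/p)}=2^{-k\theta},\qquad0\le k\le N.
\end{equation}

Let $\bar\bz$ be the smallest point of $\Gamma_N$ that is $\ge\bz$. Then $0\le v1_{\bz}-v1_{\pi_N\bz}\le v1_{\bar\bz}-v1_{\pi_N\bz}$, and the last function has mean at most $(d/n)^{1-1/(p+1)}$. Therefore
\[
|\nu_n(s,v1_{\bz}-v1_{\pi_N\bz})|\le M_N+\sqrt n\,(d/n)^{1-1/(p+1)}\le M_N+d\,n^{-\theta}.
\]
Let $L$ be the largest integer in $[0,N]$ with $2^{-L}\ge\ep\wedge1$, so that $2^{-L}\le2\ep+1/n$. If $\rho(\bz,\bz')<\ep$, then $\pi_L\bz,\pi_L\bz'$ is one of the pairs in $M_L$. Likewise $\pi_k\bz,\pi_{k-1}\bz$ is always one of the pairs in $M_k$. Telescoping gives
\[
w_n(v,\ep)\le M_L+2\sum_{L<k\le N}M_k+2M_N+2d\,n^{-\theta},
\]
and \eqref{Mk} yields the first assertion. For the second, note that $1_B$ is a signed sum of the functions $1_{\bz}$ over the $2^d$ corners of $B$. Since $1_{-\bm\infty}=0$ and $\rho\le1$, this gives $S_n(v)\le2^dw_n(v,2)$.
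\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
By Taylor's formula, \textbf{(K)}, the boundedness of $f$ and Remark \ref{rem},
\begin{equation}\label{pointbias}
\sup_{\bJ_n}|E\hat f_n-f|+\sup_{\bJ_n}|E\hat g_n|\lesssim h^rp_nq_n=o(n^{-1/2}).
\end{equation}

\emph{The denominator.} Apply \eqref{ros} to $v=K_h(\bx-\cdot)$ with $a=4d/(2d-1)$ and $p=4r(d+1)$. As $f$ is bounded and $nh^{2d}\ge1$,
\[
\big\|\sqrt n(\hat f_n-E\hat f_n)(\bx)\big\|_p\lesssim h^{-d+d/a}+n^{-1/4}h^{-d}\lesssim h^{-d/2-1/4}.
\]
A grid of mesh at most $1/n$ in $\bJ_n$ needs $O(n^{d+1})$ points, so the maximum over it costs a factor of order $n^{(d+1)/p}\le h^{-1/2}$. Since $K$ is Lipschitz, passing from the grid to $\bJ_n$ adds $O(n^{-1/2}h^{-d-1})=O(1)$. With \eqref{pointbias} we get
\begin{equation}\label{fhat}
\sup_{\bJ_n}|\hat f_n-f|=O_P(n^{-1/2}h^{-d/2-1}).
\end{equation}

\emph{The numerator.} The kernel has compact support and $l+1\ge d+1$ continuous derivatives. Hence $K(\bu)=\int\kappa(\bxi)e^{\mathrm i\bxi\cdot\bu}d\bxi$, where $\kappa(\bxi)=O((1+|\bxi|)^{-d-1})$ is integrable. Put
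\[
e_{\bxi}(\bx)=e^{\mathrm i\bxi\cdot\bx/h},\qquad Z_{\bxi}=\nu_n(1,Y1_{\bI_n}e_{-\bxi}),\qquad Z'_{\bxi}=\nu_n(1,e_{-\bxi}).
\]
For $\bx\in\bJ_n$ only covariates in $\bI_n$ contribute to $\hat g_n(\bx)$, so
\begin{equation}\label{fourier}
\hat g_n(\bx)-E\hat g_n(\bx)=\frac1{\sqrt n\,h^d}\int\kappa(\bxi)\big(Z_{\bxi}\,e_{\bxi}(\bx)-Z'_{\bxi}\,m(\bx)e_{\bxi}(\bx)\big)\,d\bxi .
\end{equation}
Since $|Y|1_{\bI_n}\le|U|+q_n$ and $|e_{\bxi}|=1$, Lemma \ref{lem:max} gives, uniformly in $\bxi$,
\[
\|Z_{\bxi}\|_2\lesssim q_n,\quad\|Z'_{\bxi}\|_2\lesssim1,\quad
\|S_n(\omega_ne_{\bxi}/f)\|_2\lesssim\delta_n,\quad\|S_n(\omega_nme_{\bxi}/f)\|_2\lesssim q_n\delta_n .
\]
Taking absolute values in \eqref{fourier} and using \eqref{pointbias}, we obtain
\begin{equation}\label{ghat}
\sup_{\bJ_n}|\hat g_n|=O_P(q_nn^{-1/2}h^{-d}).
\end{equation}
If we instead multiply \eqref{fourier} by $\omega_n/f$ and use the linearity of $\nu_n$, we obtain
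\begin{multline*}
S_n(\omega_n\hat g_n/f)\le S_n(\omega_nE\hat g_n/f)\\
+\frac1{\sqrt n\,h^d}\int|\kappa(\bxi)|\Big(|Z_{\bxi}|\,S_n(\omega_ne_{\bxi}/f)+|Z'_{\bxi}|\,S_n(\omega_nme_{\bxi}/f)\Big)d\bxi .
\end{multline*}
By Lemma \ref{lem:max} and \eqref{pointbias}, the first term on the right has expectation $o(\delta_nn^{-1/2})$. By the Cauchy--Schwarz inequality, the second has expectation $O(q_n\delta_nn^{-1/2}h^{-d})$. Both tend to zero by \eqref{rates}, so $S_n(\omega_n\hat g_n/f)=o_P(1)$.

\emph{The quotient.} By \eqref{fhat} and \eqref{rates}, $\delta_n\sup_{\bJ_n}|\hat f_n-f|=o_P(1)$. With probability tending to one we thus have $\hat f_n\ge f/2$ on $\bJ_n$. On this event, by \eqref{fhat}, \eqref{ghat} and \eqref{rates},
\[
\sqrt n\,\sup_{\bJ_n}\Big|\frac{\hat g_n}{\hat f_n}-\frac{\hat g_n}{f}\Big|
\le2\sqrt n\,\delta_n^2\sup_{\bJ_n}|\hat g_n|\,\sup_{\bJ_n}|\hat f_n-f|
=O_P\Big(\frac{q_n\delta_n^2}{\sqrt{nh^{3d+2}}}\Big)=o_P(1).
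\]
So $\hat f_n$ may be replaced by $f$ in $A_n(s,B)$. The resulting sum equals
\[
\frac{\ns}{\sqrt n}\int_B\hat g_n(\bx)\,d\bx+\nu_n(s,1_B\,\omega_n\hat g_n/f),
\]
and the last term is bounded in absolute value by $S_n(\omega_n\hat g_n/f)=o_P(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
We have $B_{\bz}-h\bu=(\bm a,\bm b]$ with
\[
a_j=-c_n-hu_j,\qquad b_j=\max\{-c_n,\,z_j\wedge c_n\}-hu_j .
\]
Each $F_j$ is uniformly continuous, $h\to0$ and $c_n\to\infty$. Hence there are $\ep_n\to0$, not depending on $\bz$ or $\bu$, with $\rho(\bm b,\bz)<\ep_n$ and $F_j(a_j)<\ep_n$ for all $j$. Now $T_n(s,(\bm a,\bm b])$ equals $T_n(s,\bm b)$ plus a signed sum of the values of $T_n(s,\cdot)$ at the other corners. Each of these corners has a coordinate $a_j$. Replacing it by $-\infty$ moves the corner by less than $\ep_n$ in $\rho$ and makes $T_n$ zero. Thus
\[
|T_n(s,B_{\bz}-h\bu)-T_n(s,\bz)|\le2^dw_n(U,\ep_n),
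\]
and Lemma \ref{lem:max} gives \eqref{shift}.

Put $\Delta_{\bu}(\bx)=(m(\bx)-m(\bx+h\bu))\,\omega_n(\bx+h\bu)$, so that $|\Delta_{\bu}|\lesssim hq_n$. The substitution $\bx=\bX_j+h\bu$ in the $j$-th summand of $\hat g_n$ gives the identity
\[
\sqrt n\int_{B_{\bz}}\hat g_n(\bx)\,d\bx-\beta_n(\bz)=\int K(\bu)\,T_n(1,B_{\bz}-h\bu)\,d\bu+\int K(\bu)\,\nu_n(1,\Delta_{\bu}1_{B_{\bz}-h\bu})\,d\bu .
\]
By \eqref{shift} and $\int K=1$, the first integral on the right is $T_n(1,\bz)+o_P(1)$. The second is bounded by $\int|K(\bu)|S_n(\Delta_{\bu})\,d\bu$, whose expectation is $\lesssim hq_n\to0$ by Lemma \ref{lem:max}. This proves \eqref{smooth}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bias}]
Write $B=B_{\bz}$. By \eqref{beta}, $\beta_n(\bz)=\sqrt n\int K(\bu)\Psi(h\bu)\,d\bu$, where
\[
\Psi(\bt)=\int_B\big(m(\bx-\bt)-m(\bx)\big)f(\bx-\bt)\,d\bx,\qquad\bt\in[-Ch,Ch]^d .
\]
Since $\Psi(\bm0)=0$, Taylor's formula and \textbf{(K)} give $|\beta_n(\bz)|\lesssim\sqrt n\,h^r\max_{|\bk|=r}\sup|D^{\bk}\Psi|$. Here
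\begin{equation}\label{Psi}
(-1)^{|\bk|}D^{\bk}\Psi(\bt)=\int_BD^{\bk}(mf)(\bx-\bt)\,d\bx-\int_Bm(\bx)\,D^{\bk}f(\bx-\bt)\,d\bx .
\end{equation}
In the first integral, integrate once in a variable with $k_j\ge1$. In the second, move all derivatives onto $m$ by partial integration. This leaves $\pm\int_BD^{\bk}m(\bx)f(\bx-\bt)\,d\bx$, which is at most $q_n$ in absolute value, and a bounded number of integrals over faces of $B$. Each face has measure at most $(2c_n)^{d-1}$, and each integrand is $\lesssim p_nq_n$. This proves the bound, and with it the cases (a) and (d).

If $r$ is odd, the moments of $K$ of order $r$ vanish by symmetry, and the same argument applies with $r+1$ in place of $r$. Since $hc_n^{d-1}\to0$, case (b) follows. In case (c), the product rule shows directly that both integrals in \eqref{Psi} are $O(p_nq_n)$.
\end{proof}

\end{document}
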